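# Charged regular black holes that are stable against nonradial perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study all linear Einstein–Maxwell modes of regular black holes in which a charged fluid shell joins a de Sitter core to the Reissner–Nordström solution inside the inner horizon. Earlier stability results for these spacetimes assume spherical symmetry. We derive an energy principle that is necessary and sufficient for the absence of growing polar modes with multipole number $\ell\ge2$. It shows that every dust-shell black hole of Uchikata, Yoshida and Futamase with positive shell mass is unstable for every $\ell\ge2$. The growth rate increases as $\sqrt\ell$, with a coefficient that we find exactly. For any barotropic shell with positive energy density and enthalpy, stability requires surface tension. Conversely, if the shell radius is at most one quarter of the de Sitter radius and the squared sound speed is non-negative, there is no growing nonradial mode of either parity. This gives an explicit open family of regular black holes, together with its extremal members, that obey the dominant energy condition and whose cores are mode stable in all multipoles.

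## I. Introduction

Whether a black hole can have a regular center is an old question in general relativity. Since the proposals of Sakharov, Gliner and Bardeen [1], many models have replaced the singularity by a de Sitter region. Some are smooth and are supported by nonlinear electrodynamics. These are now known to have an angular gradient instability near the center [2]. Others need only the Maxwell field, a vacuum energy in the core, and a thin shell obeying Israel's conditions [3].

Lemos and Zanchin [4] found models of the second kind with a massless charged boundary. Uchikata, Yoshida and Futamase (UYF) [5] replaced the boundary by a massive dust shell and found radially stable solutions numerically. Masa, de Oliveira and Zanchin [6] treated related models with a charged core and surface pressure. Saadati, Shi and Vertogradov [7] recently analyzed the dust shell analytically, allowed an exterior cosmological constant, and recovered the mass bound conjectured by UYF. Charged domain walls around a de Sitter core were studied in Ref. [8]. In all these works the shell remains spherical.

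Radial stability need not imply stability. Nonradial oscillations of neutral shells were studied in Ref. [9]. Yang, Bonga and Pan [10] showed that positive surface pressure destabilizes short wavelengths. Pitre, Schneider and Poisson [11] found unstable modes of a neutral fluid shell at every multipole $\ell\ge2$ that they sampled. These results do not cover the UYF shell. It has no pressure, it lies inside the inner horizon, and its charge couples gravitational and electromagnetic waves. We know of no thin-shell regular black hole that has been shown to be stable beyond spherical symmetry.

We have three aims: to obtain an exact nonradial stability criterion, to apply it to the UYF solutions, and to find regular black holes that satisfy it in every multipole. Section II derives the criterion, and Sec. III proves the instability and stability results. Section IV discusses the massless limit and the scope of the results, and Sec. V concludes. We set $G=c=1$.

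## II. Formulation

### A. Preliminary

The background metric is $ds^2=-f\,dt^2+dr^2/f+r^2d\Omega^2$, with

$$
f_-=1-\frac{r^2}{L^2}\quad(r<R),\qquad f_+=1-\frac{2m}{r}+\frac{Q^2}{r^2}\quad(r>R).
$$

Here $0<Q\le m$, and $R$ is smaller than both $L$ and the inner horizon radius $r_-$. The core has cosmological constant $3/L^2$, and Maxwell's equations hold on both sides.

The shell is a barotropic perfect fluid with energy density $\sigma$, pressure $p$, velocity $u^a$ and comoving charge density $\sigma_e$. We write $c_s^2=dp/d\sigma$. The induced metric and the pullback of $F_{\mu\nu}$ are continuous, and

$$
8\pi S^a{}_b=-[\mathcal K^a{}_b]+\delta^a_b[\mathcal K],\qquad [F^{a\mu}\hat n_\mu]=4\pi\sigma_eu^a .\tag{2.1}
$$

Here $S_{ab}$ is the surface stress tensor, $\hat n$ is the outward normal, and $\mathcal K_{ab}=\nabla_a\hat n_b$. From now on, subscripts $\pm$ denote the two sides of the shell, and square brackets always denote the jump $[A]=A_+-A_-$. We use units with $R=1$.

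Define

$$
\beta=\sqrt f,\qquad g=-r\beta',\qquad \gamma=g-\beta=-(r\beta)',\qquad a=\beta_-,\qquad b=\beta_+ .
$$

The proper time of the shell is $\tau=at$ inside and $\tau=bt$ outside.

A *growing mode* is a linear perturbation of the static region $0\le r<r_-$ that is proportional to $e^{\kappa\tau}$ with $\mathrm{Re}\,\kappa>0$ and is not pure gauge. It must be regular at the center and contain no wave arriving from the inner horizon. The tortoise coordinate $r_*=\int dr/f$ tends to $+\infty$ at $r_-$, so the last condition selects master fields that decay as $e^{-b\kappa r_*}$. We call the core *mode stable* if it has no growing mode.

### B. Static shells and their radial motion

Let $M=4\pi\sigma$ be the proper mass of the shell, and let $h=8\pi(\sigma+p)$. Equation (2.1) gives

$$
M=a-b,\qquad 8\pi p=\frac1a-2a-\gamma_+,\qquad \gamma_++2b+h=\frac1a .\tag{2.2}
$$

Also $g_-=1/a-a$ and $g_+=\gamma_++b$. The three numbers $(a,b,\gamma_+)$ determine the spacetime:

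$$
L^{-2}=1-a^2,\qquad m=1+b\gamma_+,\qquad Q^2=1+b^2+2b\gamma_+ .\tag{2.3}
$$

Since $m^2-Q^2=b^2(\gamma_+^2-1)$, the shell lies inside an inner horizon exactly when $\gamma_+\ge1$. In that case $Q>1$, and on $1\le r<r_-$ we have $\gamma\ge1$ and $\beta\le b$.

Throughout the paper we assume $\sigma>0$ and $\sigma+p>0$, so that

$$
0<b<a<1,\qquad \gamma_+\ge1,\qquad h>0 .\tag{2.4}
$$

The UYF solutions with $M>0$ are the case $p=c_s^2=0$. They have $h=2M$ and $\gamma_+=1/a-2a$, and hence $a\le1/2$.

A spherically moving shell obeys $\sqrt{f_-+R_\tau^2}-\sqrt{f_++R_\tau^2}=M(R)/R$, with $dM/dR=-8\pi Rp$. Near equilibrium this becomes

$$
\frac{M}{2ab}R_\tau^2=R\beta_-(R)-R\beta_+(R)-M(R).
$$

At $R=1$ we have

$$
(r\beta_-)''=2a-a^{-1}-a^{-3},\qquad (r\beta_+)''=-\frac{\gamma_+^2-1}{b},\qquad M''=2hc_s^2-8\pi p .
$$

The shell is therefore radially stable if

$$
\frac{\gamma_+^2-1}{b}<\gamma_++\frac1{a^3}+2hc_s^2 ,\tag{2.5}
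$$

and unstable if the inequality is reversed. For dust this reads $b>a(1-4a^2)/(1+2a^2)$, in agreement with Ref. [7].

### C. Polar perturbations off the shell

Let $Y$ be a spherical harmonic with $\ell\ge2$, and let $D_A$ be the derivative on the unit sphere. Put $q=Q/r$ outside and $q=0$ inside, and define

$$
\lambda=\ell(\ell+1),\qquad n=\lambda-2,\qquad \Delta=2-2f+rf',\qquad \Lambda=n+\Delta .
$$

Inside, $\Delta=0$. Outside, $\Delta=6m/r-4q^2=3-3f-q^2$, which increases with $r$ on $1\le r<r_-$. By Eq. (2.2),

$$
\Delta_+=2-2b(\gamma_++2b)=\frac{2M}{a}+2bh>0 .\tag{2.6}
$$

Thus $\Lambda\ge n$ and $q^2<3$ in the whole static region.

In the Regge–Wheeler gauge, with a dot denoting $\partial_t$, we write

$$
\delta(ds^2)=\Big(fH\,dt^2+\frac{4\dot w}{\lambda f}\,dt\,dr+\frac Hf\,dr^2+r^2K\,d\Omega^2\Big)Y .
$$

The equation $\nabla_\nu F^{\mu\nu}=0$ is solved by

$$
F_{rt}=\frac qr+\frac{e-rqK}{r^2}Y,\qquad F_{At}=\frac{fe'}{\lambda}D_AY,\qquad F_{Ar}=\frac{\dot e}{\lambda f}D_AY ,
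$$

where $eY$ is the perturbation of the electric flux per solid angle. The $tr$, $tA$ and $rA$ Einstein equations and $dF=0$ are the standard equations [12]

$$
f(rK'-H)+(f-rf'/2)K=w/r,\tag{2.7a}
$$
$$
2w'=\lambda(H+K)-4qe/r,\tag{2.7b}
$$
$$
(fH)'-fK'=\frac{2\ddot w}{\lambda f}-\frac{4qfe'}{\lambda r},\tag{2.7c}
$$
$$
\ddot e/f=(fe')'-\lambda(e-rqK)/r^2 .\tag{2.7d}
$$

We use master fields of the kind introduced by Moncrief [13],

$$
Z=\frac{\lambda rK-2w}{\Lambda},\qquad \varepsilon=e-qZ,
$$

and the abbreviations

$$
y=\frac{nZ-4q\varepsilon}{r\Lambda},\qquad P=Z'-\frac Zr+y,\qquad \Pi=\varepsilon'-qy .
$$

After $K'$ and $H'$ are eliminated, the $rr$ Einstein equation is

$$
H=\frac{2r\ddot Z}{\lambda f}-\frac{rf'}{2f}\Big(K-\frac Zr\Big)+\frac1\Lambda\Big\{(n+4q^2)K-\frac{8qfe'}{\lambda}-\frac{4qe}{r}\Big\}.\tag{2.7e}
$$

Differentiate $\Lambda Z$ using Eqs. (2.7a), (2.7b) and $r\Lambda'=4q^2-\Delta$. This gives the first of the relations

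$$
K=\frac Zr+\frac{2fP}{\lambda},\qquad rK'-H=\frac{\Lambda P}{\lambda},\qquad e'=\Pi+qP .\tag{2.8}
$$

The second is then Eq. (2.7a), and the third follows from the definitions. Equation (2.7e) becomes

$$
H=\frac{2r\ddot Z}{\lambda f}+y-\frac{rf'P}{\lambda}+\frac{2f(nP-4q\Pi)}{\lambda\Lambda}.\tag{2.9}
$$

Equating the two expressions for $H$, and then using Eq. (2.7d), we obtain

$$
\frac{\ddot Z}{f}=(fP)'+\frac{fP-J}{r},\qquad \frac{\ddot\varepsilon}{f}=(f\Pi)'-\frac{\lambda\varepsilon}{r^2}+\frac{qJ}{r},\tag{2.10}
$$

where $J=\lambda y+f(nP-4q\Pi)/\Lambda$.

Conversely, a solution of Eq. (2.10) with $\kappa\ne0$ defines fields satisfying Eqs. (2.7a), (2.7b), (2.7d) and (2.7e). The $t$ component of the Bianchi identity gives the $tt$ equation. Let $2\rho$ be the left side of Eq. (2.7c) minus its right side. The mixed $rr$ equation then has residual $-2\rho/r$. By the angular Bianchi identity, the angular equations have residual $-(r^2\rho)'/r^2$. The $r$ component of the identity now reduces to $\Lambda\rho=0$. Hence all the field equations hold.

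Set

$$
\Psi=(X,E)=(\sqrt n\,Z,\,2\varepsilon),\qquad \mathcal D\Psi=(\sqrt n\,P,\,2\Pi),\qquad \mathcal Y=r^2\Lambda y^2+E^2 .
$$

Equations (2.10) are the Euler–Lagrange equations of $|\dot\Psi|^2/f-U$, where

$$
U=f|\mathcal D\Psi|^2+\frac{\lambda\mathcal Y}{r^2}\ge0 .\tag{2.11}
$$

### D. Equations of motion of the perturbed shell

On each side, place the shell at $r=1+\beta\xi Y$. Its induced metric is $-(1+2\phi Y)d\tau^2+(1+2\psi Y)d\Omega^2$, with $\psi=K/2+\beta\xi$ and $\phi=-H/2-g\xi$. The tangential electric field is $\mathcal E D_AY$, with $\mathcal E=\beta e'/\lambda+q\xi$. The extrinsic curvature changes by

$$
\delta\mathcal K^A{}_A=\{\beta(K'-H)+\Lambda\xi\}Y,\qquad \delta\mathcal K_{\tau A}=-\kappa\Big(\xi+\frac{w}{\lambda\beta}\Big)D_AY .
$$

The trace-free part of $\delta\mathcal K_{AB}$ is that of $-\xi D_AD_BY$.

These expressions simplify in terms of $d=\xi+\beta P/\lambda$, the displacement from a sphere of constant mean curvature. Equations (2.8) and (2.9) give

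$$
\psi=\frac Z2+\beta d,\qquad \delta\mathcal K^A{}_A=\Lambda d\,Y,\qquad \mathcal E=\frac{\beta\Pi}{\lambda}+qd,\tag{2.12}
$$
$$
\phi=-\frac{\kappa^2Z}{\lambda}+\frac{\beta(n\xi+4q\mathcal E)}{\Lambda}-\frac y2-\Big\{g+\frac{\beta(n+4q^2)}{\Lambda}\Big\}d .\tag{2.13}
$$

Let $\chi Y=\delta\sigma_e/\sigma_e=\delta\sigma/(\sigma+p)$, and put $\nu=\chi+2\psi$. Charge conservation gives $u_A=\kappa\nu D_AY/\lambda$. Continuity of $\psi$, Gauss's law $[e]=Q\nu$, and the $\tau\tau$ Israel condition read

$$
[Z]=-2[\beta d],\qquad [\varepsilon]=Q(\chi+2bd_+),\qquad [\Lambda d]=-h\chi .\tag{2.14}
$$

The trace-free Israel condition, continuity of $\mathcal E$, and the Euler equation read

$$
[\xi]=0,\qquad[\mathcal E]=0,\qquad \frac{\kappa^2\nu}{\lambda}+c_s^2\chi+\phi_\pm=\frac{2Q\mathcal E_+}{h}.\tag{2.15}
$$

Imposing the last equation for both signs includes the condition $[\phi]=0$.

No other condition is independent. Given $[\xi]=[\psi]=0$, the $\tau\tau$ condition is equivalent to $[w/\beta]=-h\nu$, whose time derivative is the $\tau A$ condition. The angular Maxwell condition is the time derivative of Gauss's law. The only possible residual in Eq. (2.1) is therefore an isotropic angular stress. The Codazzi and Euler equations make its angular gradient vanish, so it is zero.

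Because $M\ne0$, Eqs. (2.14) determine $d_\pm$ and $\chi$ from the boundary values $\Psi_\pm$. Explicitly,

$$
\lambda Md_+=\frac n2[Z]-\frac{ah}{Q}[\varepsilon],\qquad
\varpi\equiv n(d_--d_+)=\Delta_+d_++h\chi=\frac{2M}{a}d_++\frac hQ[\varepsilon].\tag{2.16}
$$

We may thus treat $\Psi_\pm$, or equivalently $(\psi,\varepsilon_-,d_+,d_-)$, as four free boundary values.

### E. Energy principle

Let $B_-=a^{-1}\int_0^1U\,dr$ and $B_+=b^{-1}\int_1^{r_-}U\,dr$. Define the quadratic forms

$$
T=a\int_0^1\frac{|\Psi|^2}{f}dr+b\int_1^{r_-}\frac{|\Psi|^2}{f}dr+T_\Sigma,\qquad W=B_-+B_++W_\Sigma ,
$$

where

$$
T_\Sigma=2h\chi^2-4[\beta\Lambda d^2],\qquad
\frac{W_\Sigma}{2\lambda}=hc_s^2\chi^2+[\Lambda yd]+\big[\{g\Lambda+\beta(n+4q^2)\}d^2\big].\tag{2.17}
$$

The mode equations say precisely that $\kappa^2T+W$ is stationary. The bulk variation gives Eq. (2.10). In half the variation, integration by parts leaves

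$$
-[\beta(nP\,\delta Z+4\Pi\,\delta\varepsilon)]=\lambda[n\xi\,\delta Z-4\mathcal E\,\delta\varepsilon]-\lambda[\Lambda d\,\delta y].
$$

We add half the variation of $\kappa^2T_\Sigma+W_\Sigma$, and use $h\,\delta\chi=-[\Lambda\,\delta d]$, $\chi+2\beta d=\nu-Z$ and Eq. (2.13). The total boundary term is

$$
2\lambda\Big\{n[\xi]\,\delta\psi-2[\mathcal E]\,\delta\varepsilon_--\Big[\Lambda\Big(\frac{\kappa^2\nu}{\lambda}+c_s^2\chi+\phi-\frac{2Q\mathcal E_+}{h}\Big)\delta d\Big]\Big\}.\tag{2.18}
$$

It vanishes for all variations exactly when Eqs. (2.15) hold.

The form $T$ is positive. Indeed, $T_\Sigma/2=h\chi^2+2and_-^2-2b\Lambda_+d_+^2$, and the Cauchy–Schwarz inequality gives

$$
(\Lambda_+d_+)^2=(nd_--h\chi)^2\le\Big(\frac n{2a}+h\Big)\big(2and_-^2+h\chi^2\big).
$$

By Eq. (2.6), $2b\{n/(2a)+h\}<\Lambda_+$, so $T_\Sigma\ge0$.

We arrive at the following criterion. *For each $\ell\ge2$, a growing polar mode exists if and only if $W<0$ for some $\Psi$ with finite $T$ and $B_\pm$. The largest growth rate is then real and is given by*

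$$
\kappa_\ell^2=-\inf\,(W/T).\tag{2.19}
$$

To prove this, first test the equations of a growing mode with its complex conjugate. This gives $\kappa^2T+W=0$ for the Hermitian extensions of the forms. Hence $\kappa$ is real and $W<0$.

Conversely, the one-dimensional trace inequality gives $|W_\Sigma|\le\frac12(B_-+B_+)+\mathrm{const}\times T$. The infimum is therefore finite, and a minimizing sequence with $T=1$ has bounded $B_\pm$. A subsequence converges weakly, and its boundary values converge. By lower semicontinuity, the limit has $T\le1$ and $W\le\inf(W/T)$. If the infimum is negative, the limit is nonzero and attains it. It then solves Eqs. (2.10) and (2.15). Finite energy selects $\Psi\sim r^{\ell+1}$ at the center and the decaying solution at $r_-$, so it is a growing mode.

For applications we eliminate $d_-$ from $W_\Sigma$. We use $n[Z]=2nMd_++2a\varpi$, $g_-+a=1/a$ and $g_++b=1/a-h$, and obtain

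$$
\frac{W_\Sigma}{2\lambda}=hc_s^2\chi^2+Cd_+^2-4Q\varepsilon_+d_+-\varpi(Z_-+2g_-d_+)-\frac{\varpi^2}{na},\tag{2.20}
$$

where $C=-8\pi pn+g_+\Delta_++4bQ^2$.

## III. Results

We prove three statements for shells satisfying Eq. (2.4). In them we restore $R$.

**(i)** *Every dust shell has a growing polar mode for every $\ell\ge2$. The largest growth rate, in the proper time of the shell, satisfies*

$$
\lim_{\ell\to\infty}\frac{\kappa_\ell^2}{\ell}=\frac{1}{2MR^3}\sqrt{(Q^2-M^2)^2+\frac{9R^8}{L^4}} .\tag{3.1}
$$

**(ii)** *If $p\ge0$, there is a growing polar mode for all sufficiently large $\ell$, whatever the value of $c_s^2$.*

**(iii)** *If $R\le L/4$ and $c_s^2\ge0$, there is no growing mode with $\ell\ge1$ in either parity. If Eq. (2.5) also holds, the core is mode stable in all multipoles.*

### A. Bounds on the bulk energy

We need three estimates for $\ell\ge2$:

$$
B_-\ge(\ell+1)|\Psi_-|^2,\qquad B_+\ge\frac{\ell}{g_+}E_+^2,\qquad \inf B_+\le(\ell+3)|\Psi_+|^2 .\tag{3.2}
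$$

The infimum is taken at fixed $\Psi_+$. The proofs complete squares, as in the S-deformation method [14].

The definitions give $\Psi\cdot\mathcal D\Psi=\frac12(|\Psi|^2)'+(\mathcal Y-|\Psi|^2)/r$. Hence, for any constant $k$,

$$
U=\Big|\beta\mathcal D\Psi+\frac{k\Psi}{r}\Big|^2+\frac{(\lambda-2k\beta)\mathcal Y-k(k+\gamma)|\Psi|^2}{r^2}-k\Big(\frac{\beta|\Psi|^2}{r}\Big)' .\tag{3.3}
$$

Inside, $\mathcal Y=|\Psi|^2$ and $\gamma=1/\beta-2\beta$. For $k=-(\ell+1)$, the middle numerator is $(\ell+1)(1/\beta-1)|\Psi|^2\ge0$. Integration gives the first estimate.

For the second, take the function $k=\ell/g$ outside. Since $E'=2\Pi+2qy$,

$$
U+\Big(\frac{k\beta E^2}{r}\Big)'=nfP^2+\Big(2\beta\Pi+\frac{kE}{r}\Big)^2+\lambda\Lambda y^2+\frac{4k\beta q\,yE}{r}+\frac{NE^2}{r^2},
$$

where $N=\lambda-k^2+r^2(k\beta/r)'$. The background identity $r\beta\gamma'=\gamma^2-1$ gives

$$
N=\frac{\ell^2(g^2-1)-\ell(\gamma^2-1)}{g^2}\ge k^2(g^2-\gamma^2)\ge k^2\beta^2 .
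$$

The last three terms have a non-negative sum, because $\lambda\Lambda\ge24>4q^2$. Integration gives the second estimate.

For the third, note that $\mathcal Y\le(X-2qE/\sqrt n)^2+E^2$. Since $q^2<3$, the largest eigenvalue of this form is at most $1+\{6+2\sqrt{3(\lambda+1)}\}/n$. Using $\lambda/n\le3/2$ and $\sqrt{3(\lambda+1)}\le2\ell+1$, we find

$$
\lambda\mathcal Y\le(\lambda+6\ell+12)|\Psi|^2=(\ell+3)(\ell+4)|\Psi|^2 .
$$

The middle term of Eq. (3.3) is therefore non-positive outside for $k=\ell+3$.

Now solve the linear equation $r\beta\,\mathcal D\Psi=-k\Psi$ outward from $\Psi_+$. Its solution obeys $(|\Psi|^2)'\le2(1-k/\beta)|\Psi|^2/r\le0$. Equation (3.3) thus gives $B_+\le k|\Psi_+|^2$. To make $T$ finite, multiply $\Psi$ by a cutoff that falls linearly from 1 to 0 over an $r_*$ interval of length $l$. This increases $\sqrt{B_+}$ by at most $|\Psi_+|/\sqrt{bl}$. Letting $l\to\infty$ proves the third estimate.

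### B. Instability of the dust shell

Choose trial data that vanish in the core:

$$
\Psi=0\ \text{ for } r<1,\qquad d_+=1,\qquad \varepsilon_+=Q\mu,\qquad \mu=\frac{\lambda}{\ell+3}\ge\frac65 .
$$

Since $h=2M$ and $a\le1/2$, Eq. (2.16) gives

$$
0<Z_+=\frac{h(\lambda+2a\mu)}{n}\le\frac{h\mu(\ell+4)}{n},\qquad \varpi=\frac ha+h\mu .
$$

For dust we also have $g_+=g_--M$, $g_-\ge3/2$ and $\Delta_+\le2h/a$. Therefore $g_+\Delta_+-2g_-\varpi\le-3h\mu$. Equations (2.20) and (3.2) yield

$$
W_\Sigma\le2\lambda(4bQ^2-4Q^2\mu-3h\mu),\qquad \inf B_+\le\lambda\mu\Big\{\frac{h^2(\ell+4)^2}{n}+4Q^2\Big\}.
$$

We add these and use $h<1$, $Q>1$ and $2b\le1-h$. For the chosen boundary data,

$$
\frac{\inf W}{\lambda}\le h\Big\{\mu\Big(\frac{(\ell+4)^2}{n}-6\Big)-4\Big\}-4(\mu-1)\le-\frac45 .\tag{3.4}
$$

In the last step, the braces equal $-2/5$ for $\ell=2$. They are negative for $\ell\ge3$ because $(\ell+4)^2<6n$. The energy principle now proves the first part of (i).

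### C. Short wavelengths

As $\ell\to\infty$, we have $\mathcal D\Psi=\Psi'+O(\ell^{-1})\Psi$ and $\mathcal Y=(1+O(\ell^{-1}))|\Psi|^2$ near the shell. Restricting the integrals to $|r-1|\le\ell^{-1/2}$ and freezing their coefficients gives

$$
B_\pm\ge(1-o(1))\,\ell\,|\Psi_\pm|^2 .
$$

The profiles $\Psi_\pm e^{-\ell|r-1|/\beta_\pm}$, cut off at a fixed distance, attain this bound asymptotically. They contribute only $O(\ell^{-1})|\Psi_\pm|^2$ to $T$.

Parametrize the boundary values by

$$
d=d_+,\qquad \eta=\frac{\chi}{\ell},\qquad z=\frac{Z_++Z_-}{2},\qquad \zeta=\frac{\varepsilon_++\varepsilon_-}{2\ell}.
$$

Then $Z_\pm\to z\pm Md$ and $\varepsilon_\pm/\ell\to\zeta\pm Q\eta/2$. For dust, the lower bound on $W/\ell^3$ and its value on the above profiles both converge, as quadratic forms in these four variables, to

$$
W_\infty=2z^2+2M^2d^2+8\zeta^2+2Q^2\eta^2-4Qd(2\zeta+Q\eta)-4M\eta(z-Md+2g_-d).
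$$

Similarly, $T_\Sigma/\ell^2$ and the value of $T/\ell^2$ on the profiles converge to $T_\infty=4M(\eta^2+d^2)$.

The minimum of $W_\infty$ over $z$ and $\zeta$ lies at $z=M\eta$, $\zeta=Qd/2$. For dust, Eq. (2.3) gives $Q^2-M^2+2Mg_-=3/L^2$. The minimum is therefore

$$
2(Q^2-M^2)(\eta^2-d^2)-\frac{12}{L^2}\eta d .\tag{3.5}
$$

Its lowest eigenvalue is $-4M\alpha_0$, where $\alpha_0$ is the right side of Eq. (3.1).

If $\alpha>\alpha_0$, the form $W_\infty+\alpha T_\infty$ is positive definite, so $W+\alpha\ell T\ge0$ for large $\ell$. If $\alpha<\alpha_0$, the profiles make $W+\alpha\ell T$ negative for large $\ell$. Together with Eq. (2.19), this proves Eq. (3.1).

For a general fluid, use the same profiles with $\eta=z=0$, $d=1$ and $\zeta=Q/2$. The sound speed drops out, and

$$
W=-16\pi p\,n\lambda-2\ell^3\{Q^2-M^2+o(1)\}.
$$

Since $M<1<Q$, this is negative for large $\ell$ whenever $p\ge0$. This proves (ii).

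### D. Stable solutions: polar modes with $\ell\ge2$

Let $R\le L/4$, so that $1/a<31/30$. Equations (2.2), (2.3) and (2.6) give

$$
h<\tfrac1{30},\quad b<\tfrac1{60},\quad 1<g_+<\tfrac{31}{30},\quad g_-<\tfrac1{15},\quad Q\le m<1.02,\quad -8\pi p>1.9,\quad \Delta_+>1.9 .\tag{3.6}
$$

In particular, the shell is under tension and $C>1.9(\lambda-1)$.

Put $x=\lambda d_+$. We insert the two lower bounds of Eq. (3.2) into $W$ and drop $hc_s^2\chi^2\ge0$. Next we use

$$
(\ell+1)nZ_-^2-2\lambda\varpi Z_-\ge-\frac{\lambda\ell}{n}\varpi^2,\qquad \frac{\ell+2/a}{n}\le\frac{1}{a(\ell-1)} .
$$

The result is

$$
W\ge(\ell+1)E_-^2+\frac{\ell E_+^2}{g_+}+\frac{2C}{\lambda}x^2-4QE_+x-4g_-\varpi x-\frac{\lambda\varpi^2}{a(\ell-1)} .\tag{3.7}
$$

Let $s=|E_+|+|E_-|$. Equation (2.16) gives $|\varpi|\le2|x|/\lambda+s/60$. Since $\lambda\ge6$ and $\lambda/(\ell-1)\le3\ell$, we have

$$
\frac{2C}{\lambda}\ge3.16,\qquad 4g_-|\varpi x|\le0.09x^2+0.005\,s|x|,
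$$
$$
\frac{\lambda\varpi^2}{a(\ell-1)}\le0.69x^2+0.07\,s|x|+0.001\,\ell s^2 .
$$

Using $s^2\le2(E_+^2+E_-^2)$ and $\ell\ge2$, and then minimizing over $E_\pm$, we obtain

$$
W\ge2.38x^2+1.93E_+^2-4.16|xE_+|+1.98E_-^2-0.08|xE_-|\ge0.13\,x^2\ge0 .\tag{3.8}
$$

Thus no polar mode with $\ell\ge2$ grows.

### E. Stable solutions: dipole and axial modes

For $\ell=1$, a regular polar perturbation of the de Sitter metric is pure gauge, and we set it to zero. Outside, the gauge of Sec. II C can still be imposed. Its residual freedom is parametrized by solutions of $\nabla^i(r^2\nabla_i\Xi)=0$, where $i=t,r$, and it shifts $Z$ by $r\Xi$. We use this freedom to match the angular coordinates at the shell.

The exterior equations hold with $n=0$. The quantities $Z$, $\xi$ and $d_-$ drop out of Eqs. (2.11), (2.17) and (2.18). Hence $\kappa^2T+W=0$ for forms that depend on $\varepsilon$ alone, with

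$$
h\chi=-\Delta_+d_+,\qquad[\varepsilon]=-\frac{2MQ}{ah}d_+,\qquad T_\Sigma=\frac{4M\Delta_+}{ah}d_+^2 .
$$

For $c_s^2\ge0$, the only indefinite term in $W_\Sigma$ is

$$
-16Q\varepsilon_+d_+=\frac{2ah}{M}E_+(E_+-E_-)\ge-\frac{ah}{2M}E_-^2 .
$$

If $p\le0$, then $h\le2M$. This term is then dominated by $B_-\ge2E_-^2$, which follows from Eq. (3.3) as before. So $\mathrm{Re}\,\kappa>0$ forces $\varepsilon=d_+=\chi=0$.

Equation (2.10) now reduces to $\nabla^i\{r^2\nabla_i(Z/r)\}=0$, so $Z$ can be removed by the residual gauge freedom. The exterior and the shell are then unperturbed. By Eq. (2.1), both fundamental forms of the shell in de Sitter space are also unperturbed. Its embedding can therefore change only by an isometry, and the perturbation is pure gauge.

For axial modes, write $\delta g_{iA}=r^2\omega_iY_A$ and $\delta A_A=\mathcal A Y_A$, where $Y_A$ is the axial vector harmonic. Define $\Phi=r^4(\dot\omega_r-\omega_t')-4rq\mathcal A$. The field equations [12,13] are

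$$
\dot\Phi=-nr^2f\omega_r,\qquad f\Phi'=-nr^2\omega_t,\qquad \nabla^i\nabla_i\mathcal A=\frac{\lambda\mathcal A}{r^2}+\frac{q(\Phi+4rq\mathcal A)}{r^3}.
$$

The first two imply $\nabla^i(r^{-2}\nabla_i\Phi)=n(\Phi+4rq\mathcal A)/r^4$.

At the shell, $[\mathcal A]=0$, and continuity of the induced metric gives $[\beta\Phi']=0$. With $u_A=vY_A$, the Euler equation gives $hv=-2Q\mathcal A$. Equation (2.1) then yields

$$
[\Phi]=-2hv-4Q\mathcal A=0,\qquad [\beta\mathcal A']=-Qv=\frac{2Q^2}{h}\mathcal A .
$$

Multiply the two wave equations by $\bar\Phi/n$ and $4\bar{\mathcal A}$, and integrate with weights $1/\beta_\pm$. This gives

$$
\begin{aligned}
-\kappa^2\sum_\pm\beta_\pm\int\Big(\frac{|\Phi|^2}{nr^2}+4|\mathcal A|^2\Big)\frac{dr}{f}
={}&\sum_\pm\frac1{\beta_\pm}\int\Big(\frac{f|\Phi'|^2}{nr^2}+4f|\mathcal A'|^2+\frac{4\lambda|\mathcal A|^2}{r^2}+\frac{|\Phi+4rq\mathcal A|^2}{r^4}\Big)dr\\
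&+\frac{8Q^2}{h}|\mathcal A(1)|^2 .
\end{aligned}
$$

The right side is non-negative, which excludes $\mathrm{Re}\,\kappa>0$. For $\ell=1$ we have $\Phi=0$, and the same identity holds without the terms containing $1/n$. It forces $\mathcal A=v=0$, so $\omega_i$ is closed and hence pure gauge.

Finally, Birkhoff's theorem reduces the case $\ell=0$ to Sec. II B. This completes the proof of (iii).

## IV. Discussions

The stable solutions are easy to list. Choose

$$
b>0,\qquad h>0,\qquad 1\le\gamma_+\le\sqrt{1+2b},\qquad \frac1a=\gamma_++2b+h\le\frac4{\sqrt{15}},\tag{4.1}
$$

and take $L$, $m$ and $Q$ from Eq. (2.3). The left side of Eq. (2.5) is at most 2, while its right side exceeds 2 for any $c_s^2\ge0$. All these cores are therefore mode stable. Apart from the overall scale, the set (4.1) has three parameters and a nonempty interior. It includes extremal black holes, for which $\gamma_+=1$. Since $-\sigma<p<0$, the dominant energy condition holds everywhere.

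The matter can be as simple as charged dust of density $\rho_d$ on a domain wall of constant tension $\sigma_0$. Then $\sigma=\sigma_0+\rho_d$, $p=-\sigma_0$ and $c_s^2=0$. For example, $b=0.01$, $h=0.005$ and $\gamma_+=1.005$ give the nonextremal solution

$$
\frac{R^2}{L^2}=\frac{609}{10609},\qquad m=1.01005\,R,\qquad Q^2=1.0202\,R^2 .
$$

This is a gravitating relative of Dirac's charged membrane [15], which in flat space is known to be unstable to quadrupole deformations [16]. Here Eq. (3.8) covers the quadrupole together with all higher multipoles.

The two terms in Eq. (3.5) have familiar counterparts. The first is the buckling of a self-repelling sheet, as for Rayleigh's charged drop [17], reduced by self-gravity. The second is the Rayleigh–Taylor instability of a thin layer under a pressure difference [18], supplied here by the vacuum energy. Since $\kappa_\ell$ is unbounded, no uniform exponential bound holds for linear perturbations of the dust shell.

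UYF also considered the limit $M\to0$, which gives the Lemos–Zanchin solution, and found radial stability there. The nonradial instability persists in this limit. Fix $a$ and $\ell$, and let $b\to a$. The bound (3.4) is uniform, and the trial boundary values remain bounded. The cutoff length can thus be held fixed, so $T$ remains bounded. By Eq. (2.19), $\kappa_\ell$ stays bounded away from zero.

The stability result has definite limits. It concerns linear modes of the region inside the inner horizon; the black hole exterior is Reissner–Nordström, whose mode stability is known [13]. We have not proved decay or nonlinear stability. The result does not remove the blueshift of external radiation at the Cauchy horizon [19], or the growth of derivatives along an extremal horizon [20]. The solutions (4.1) are close to extremality, with $1-Q^2/m^2<2\times10^{-5}$, and their size is below $L$. Finally, we do not claim that $R=L/4$ is the stability threshold. For larger shells under tension the energy principle still applies, but we have not determined the sign of $W$.

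## V. Conclusion

We have obtained an exact nonradial stability criterion for regular black holes made of a de Sitter core and a charged fluid shell. Every dust solution with positive shell mass, including those that are radially stable, is unstable in each multipole $\ell\ge2$, with the asymptotic growth rate (3.1). Surface tension is necessary for stability. For $R\le L/4$ and $c_s^2\ge0$, radial stability implies mode stability against all gravitational, electromagnetic and fluid perturbations of the core. Equation (4.1) gives an explicit family of such regular black holes that obey the dominant energy condition.
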